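\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the existence of\\[1mm] nodal models of type $p,q$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Knebl, Kunz and Waldi proved that a smooth projective curve with a marked point has nodal plane models of type $p,q$ with that point at infinity. We give a direct proof, without passing through 3-space and without the generic projection theorem. Tangencies and triple points are both excluded by one application of the chain rule.
\end{abstract}

\section*{Introduction}

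Fix an algebraically closed field $K$ of characteristic 0, a smooth irreducible projective curve $\mathcal R$ over $K$ and a closed point $P\in\mathcal R$. Let $A$ be the coordinate ring of the affine curve $\mathcal R\setminus\{P\}$. The pole orders at $P$ of the non-zero elements of $A$ form the {\it Weierstra\ss\ semigroup} $H(P)$.

Which semigroups arise in this way is an old question of Hurwitz. Knebl, Kunz and Waldi [KKW1] approach it through the affine plane curves {\it of type $p,q$}, given for coprime $1<p<q$ by equations
$$
F=Y^p+\alpha X^q+\sum_{ip+jq<pq}\alpha_{ij}X^iY^j=0\qquad(\alpha\ne0).
$$
Such a curve is {\it nodal} if each of its singularities in $\mathbb A^2$ is a double point with two distinct tangents. Their main result ([KKW1], Theorem 6.4) provides a nodal model of $\mathcal R$ of type $p,q$ with $P$ at infinity whenever $p,q\in H(P)$ exceed the minimal generators of $H(P)$. The criterion for Weierstra\ss\ semigroups in [KKW2] depends on it. We reprove it as Theorem \ref{Main}.

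The existence of some model of type $p,q$ is classical ([HL]), and the difficulty lies in the singularities. In [KKW1] two successive general choices embed $\mathcal R\setminus\{P\}$ in $\mathbb A^3$ with controlled pole orders. The nodes are then obtained by quoting an affine form of the generic projection theorem. The usual proof of the projection theorem reduces trisecants to pairs of coplanar tangents, and these to curves whose tangents are all concurrent (see [H], IV.3, or the introduction of [GP]).

Here we take any two functions with pole orders $p$ and $q$ and add general linear combinations of generators of $A$. Then we differentiate a multiple point of the image with respect to the coefficients. The resulting formula shows that any two branches are transversal. Applied to a variation along the tangent of a third branch, it shows that there is no third branch. Secants are never considered, and beyond basic facts on curves we use only Chevalley's theorem on constructible sets.

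The tools have a history. Indeterminate coefficients were used to simplify the singularities of a plane model by Kronecker [Kr]. First order variations are the standard way to see that the general member of a Severi variety is nodal (see [CH], Section 2). In the differentiable and complex settings, statements like Proposition \ref{Perturb} belong to Mather's theory of generic projections [M] and its extension to linear perturbations ([I1], [FJR]). There is also a direct transversality argument ([I2], Theorem 2), but it treats triple points only if the curve has no three collinear points. None of these results is used below. What we contribute is the short argument, in particular step c) of Proposition \ref{Perturb}, which needs no such hypothesis.

The proof occupies Sections 1 and 2. Section 3 is independent of them and gives a short proof of the other theorem of [KKW1], on curves whose nodes are lattice points.

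\section{Linear perturbations of a map to the plane}

Let $U\subset\mathbb A^n$ be a smooth closed curve and $f:\mathbb A^n\to\mathbb A^2$ a polynomial map with Jacobian matrix $f'$, both defined over $K$. A $2\times n$ matrix $M$ determines the map
$$
\varphi:U\to\mathbb A^2,\qquad \varphi(a)=f(a)+Ma.
$$
For $a\in U$ let $T_a$ be the image under $f'(a)+M$ of the tangent space of $U$ at $a$. It is a vector space of dimension at most 1.

\begin{Proposition}\label{Perturb}
For all $M$ in a dense open subset of $\mathbb A^{2n}(K)$ the following hold.

\noindent a) $T_a\ne0$ for all $a\in U$.

\noindent b) If $a\ne b$ and $\varphi(a)=\varphi(b)$, then $\dim(T_a+T_b)=2$.

\noindent c) No three distinct points of $U$ have the same image.
\end{Proposition}

\begin{proof}
The tuples $(M,a)$, $(M,a,b)$ and $(M,a,b,c)$ violating a), b) and c) respectively form locally closed sets defined over $K$. By Chevalley's theorem ([H], Exercise II.3.19) their images in $\mathbb A^{2n}$ are constructible, so it suffices to show that these images miss the generic point. We therefore take the entries of $M$ to be indeterminates, and prove a), b), c) for points with coordinates in an algebraic closure $\Omega$ of $K(M)$.

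\smallskip
a) The field $K(a)$ has transcendence degree at most 1 over $K$, and $U$ has a tangent vector $w\ne0$ at $a$ with coordinates in $K(a)$. If $T_a=0$, then $Mw=-f'(a)w$ expresses one column of $M$ rationally in terms of $a$ and the other columns. The transcendence degree $2n$ of $K(M)$ would then be at most $1+(2n-2)$, which is absurd.

\smallskip
Now let $N$ be any $2\times n$ matrix over $\Omega$. As the characteristic is 0, the entries of $M$ form a separating transcendence basis of $\Omega/K$. Hence there is a $K$-derivation $\partial$ of $\Omega$ with $\partial M=N$, where $\partial$ acts entrywise. For $a\in U(\Omega)$ we apply $\partial$ to the equations of $U$, which have coefficients in $K$, and see that $\partial a$ is tangent to $U$ at $a$. By the chain rule $\partial(\varphi(a))=Na+(f'(a)+M)\,\partial a$. Thus
$$
\partial Q-Na\in T_a\qquad\text{whenever }\varphi(a)=Q.\leqno(1)
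$$

b) Subtracting (1) for $a$ from (1) for $b$ gives $N(a-b)\in T_a+T_b$. Since $a\ne b$ and $N$ is arbitrary, $T_a+T_b=\Omega^2$.

\smallskip
c) Suppose that distinct points $a,b,c$ have the same image $Q$. By b) we have $T_a\cap T_c=T_b\cap T_c=0$. Choose $v\ne0$ in $T_c$ and an index $i$ with $a_i\ne b_i$, and let $N$ be the matrix of $z\mapsto z_iv$. Then (1) for $c$ gives $\partial Q\in T_c$. Together with (1) for $a$ and for $b$ this yields
$$
\partial Q-a_iv\in T_a\cap T_c=0,\qquad \partial Q-b_iv\in T_b\cap T_c=0.
$$
Hence $a_i=b_i$, a contradiction.
\end{proof}

\section{Nodal models of type $p,q$}

The equation of the model comes from a classical comparison of pole orders (cf.\ [HL] and [KKW1], Lemma 6.2), which we include.

\begin{Lemma}\label{Equation}
Let $x,y\in A$ have coprime pole orders $p,q$ with $1<p<q$. Then $K[x,y]=K[X,Y]/(F)$ with $F$ of type $p,q$. The ring $A$ is finite over $K[x,y]$ and has the same quotient field.
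\end{Lemma}

\begin{proof}
The pole divisor of $x$ is $pP$, so $[K(\mathcal R):K(x)]=p$ and $A$ is finite over $K[x]$. The monomials $x^iy^j$ with $i\ge0$, $0\le j<p$ have pairwise distinct pole orders $ip+jq$ and are therefore linearly independent. Consequently $K(\mathcal R)=K(x,y)$, and the minimal equation of the integral element $y$ has the form
$$
y^p=\sum_{i\ge0,\ 0\le j<p}\beta_{ij}x^iy^j\qquad(\beta_{ij}\in K).
$$
The largest pole order of a term on the right must be $pq$. So $x^q$ occurs, and all other terms have $ip+jq<pq$. Being monic, this equation generates all relations between $x$ and $y$.
\end{proof}

\begin{Theorem}[{[KKW1], Theorem 6.4}]\label{Main}
Let $h_1,\dots,h_n$ be the minimal generators of $H(P)$, and let $p,q\in H(P)$ be coprime with $h_i<p<q$ for all $i$. Then $\mathcal R$ is the normalization of the projective closure of a nodal curve of type $p,q$ whose place at infinity is $P$. In particular each Weierstra\ss\ semigroup is realized at infinity by a nodal curve of some type $p,q$.
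\end{Theorem}

\begin{proof}
Choose $z_i\in A$ with pole order $h_i$. Every non-constant element of $A$ has the pole order of some monomial in the $z_i$, and subtracting a suitable multiple of this monomial lowers the pole order. By induction $A=K[z_1,\dots,z_n]$. So the $z_i$ embed $U:=\mathcal R\setminus\{P\}$ as a smooth closed curve in $\mathbb A^n$.

Let $f_1,f_2$ be monomials in the $z_i$ with pole orders $p,q$, and choose $M=(m_{ki})$ as in Proposition \ref{Perturb} for $f=(f_1,f_2)$. Since $h_i<p<q$, the components
$$
x=f_1+\sum_i m_{1i}z_i,\qquad y=f_2+\sum_i m_{2i}z_i
$$
of $\varphi$ still have pole orders $p,q$. By Lemma \ref{Equation} the map $\varphi$ is the normalization of a curve $C:F=0$ of type $p,q$. Its only place at infinity is $P$, the only pole of $x$ and $y$.

It remains to read off the singularities. Let $Q\in C$, and translate it to the origin. Completing the finite extension $K[x,y]\subset A$ at $Q$ gives an injection
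$$
K[[X,Y]]/(F)\hookrightarrow\prod_{\varphi(a)=Q}\widehat{\mathcal O}_{U,a},
$$
with one or two factors by \ref{Perturb}c). By \ref{Perturb}a) one of $x,y$ is a local parameter at $a$. Hence the kernel of $K[[X,Y]]\to\widehat{\mathcal O}_{U,a}$ is generated by a series $F_a$ of the form $Y-g(X)$ or $X-g(Y)$, whose linear part is an equation of $T_a$. If there is one factor, then $(F)=(F_a)$ and $Q$ is a smooth point. If there are two, then $F_a$ and $F_b$ have independent linear parts by \ref{Perturb}b). So $(F)=(F_a)\cap(F_b)=(F_aF_b)$ and $Q$ is a node.

For the last assertion take $p$ large and $q=p+1$.
\end{proof}

\begin{Remark}
The proof also works if $p>1$ is equal to the largest generator $h_n$. One takes $f_1=z_n$ and imposes the further open condition $m_{1n}\ne-1$.
\end{Remark}

\section{Semigroups of curves with nodes at lattice points}

In this section we start from a nodal curve $C:F=0$ of type $p,q$ with coordinate functions $x,y$. At a place at infinity of a component of $C$ the terms $y^p$ and $\alpha x^q$ have the same pole order, since otherwise one of them would dominate all other terms of $F$. So $p$ divides the pole order of $x$. As $F$ is monic of degree $p$ in $Y$, it follows that $C$ is irreducible with a single place $P$ at infinity, where $x,y$ have pole orders $p,q$.

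We use two classical facts. By Riemann--Roch, the gaps of $H(P)$ are the numbers $\ord_P(\omega)+1$ for the non-zero holomorphic differentials $\omega$. By the theory of adjoints ([G]), the regular differentials on the normalization of the affine nodal curve $C$ are the $\Phi\,dx/F_Y$ with $\Phi\in K[x,y]$ vanishing at all nodes.

Let $S:=\{(i,j)\in\mathbb N^2\mid j<p\}$ and $\gamma(i,j):=pq-(i+1)p-(j+1)q$. The positive values of $\gamma$ on $S$ are the gaps of the semigroup $\langle p,q\rangle$.

\begin{Theorem}[{cf.\ [KKW1], Theorem 5.1}]
Suppose that the set of nodes of $C$ is a subset $L$ of $\mathbb N^2\subset K^2$ which is closed under decreasing either coordinate. Then the gaps of $H(P)$ are the positive values of $\gamma$ on $S\setminus L$. In other words, the gaps of $\langle p,q\rangle$ which lie in $H(P)$ are exactly those indexed by $L$.
\end{Theorem}

\begin{proof}
The line $X=0$ meets $C$ in at most $p$ points, so $L\subset S$. Newton's interpolation polynomials $B_{ij}:=\binom xi\binom yj$ with $(i,j)\in S$ form a basis of $K[x,y]$ and have pairwise distinct pole orders $ip+jq$. The value of $B_{ij}$ at $(k,l)\in L$ is 0 unless $i\le k$ and $j\le l$, and it is 1 if $(k,l)=(i,j)$. So the $B_{ij}$ with $(i,j)\notin L$ vanish on $L$, while the values of the others on $L$ form a unitriangular matrix. The functions vanishing at all nodes are therefore spanned by the $B_{ij}$ with $(i,j)\in S\setminus L$. Finally
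$$
\ord_P(B_{ij}\,dx/F_Y)+1=-(ip+jq)-(p+1)+(p-1)q+1=\gamma(i,j).
$$
Thus $\ord_P(\omega)+1$ runs through $\gamma(S\setminus L)$ as $\omega$ runs through the non-zero differentials regular outside $P$. Such an $\omega$ is holomorphic exactly when this number is positive.
\end{proof}

\end{document}
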